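\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\esp}{\mathrm e}
\newcommand{\irm}{\mathrm i}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Unique continuation with H\"older characteristics]{On unique continuation for elliptic operators in the plane with H\"older characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Gevrey threshold for weak unique continuation for elliptic operators in two variables. The lower order terms are arbitrary and the characteristic roots may change multiplicity, so in general they are only H\"older continuous. Suppose that the multiplicity is at most $r$. We prove unique continuation for coefficients in every Gevrey class if $r\le3$, and in the classes of order $s<1+1/(r-3)$ if $r\ge4$. It fails for every $s>1+1/(r-3)$. For elliptic systems we obtain the range $s<1+1/(r-2)$. The proof adapts a scheme used by Garetto and Ruzhansky for weakly hyperbolic systems: reduction to a scalar principal part, followed by regularisation of the roots at a scale tied to the frequency.
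\end{abstract}

\maketitle

\section{Introduction}

This paper concerns equations
\begin{equation}\label{eq}
P(z,D)u=\sum_{|\alpha|\le m}a_\alpha(z)D^\alpha u=0,\qquad z=(t,x)\in\Omega,
\end{equation}
where $\Omega\subset\R^2$ is open and connected, $D=-\irm\partial$, and the coefficients are smooth and complex valued. We assume that $P$ is elliptic, i.e. its principal symbol $p(z,\zeta)$ does not vanish for $\zeta\in\R^2\setminus\{0\}$. For each $z$ the polynomial $p(z,\cdot)$ is a product of $m$ linear forms. We say that $p$ has \emph{multiplicity at most $r$} if, at every point, no $r+1$ of these forms are proportional. Equivalently, the characteristic roots, which are the zeros of $\lambda\mapsto p(z,\lambda,1)$, have multiplicity at most $r$. The multiplicity may vary with $z$. The operator has the (weak) \emph{unique continuation property} if every solution of \eqref{eq} that vanishes on a non-empty open set vanishes in $\Omega$.

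For analytic coefficients this property holds because the solutions are analytic. The non-analytic theory begins with Carleman \cite{Car}, who treated simple roots in the plane, and Calder\'on \cite{Cal}. Calder\'on's method also admits double roots if they are smooth; see \cite{Zui} for an account. Watanabe \cite{Wat71} reached a class of operators with triple roots, which contains those with principal part $\Delta^3$, and he studied non-smooth double roots in two variables in \cite{Wat73}. Goorjian \cite{Goo} allows any multiplicity, but requires a constant principal part and lower order terms of order at most $m-[(r+1)/2]$. Variable multiplicity is an obstacle already for real operators of order four. For instance, the three sphere inequality of Morassi, Rosset and Vessella \cite{MRV} is proved under a condition that makes the principal part factorise.

Some hypothesis is necessary. Pli\'s \cite{Pl} constructed elliptic operators in the plane, with $C^\infty$ coefficients and roots of high multiplicity, for which unique continuation fails; see also \cite{Ho75,Nak}. This raises the question of how much regularity, between $C^\infty$ and analytic, restores uniqueness for \emph{all} operators of a given multiplicity. For well-posedness of hyperbolic equations the answer is Bronshtein's Gevrey index $r/(r-1)$, see \cite{Br}. For elliptic equations, the uniqueness theorems in Gevrey classes that we know of, such as \cite{Ler,CGT}, concern strong unique continuation for second order operators and special fourth order ones. Here we find the index for all elliptic operators in the plane.

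\medskip
Our starting point is the work of Garetto and Ruzhansky \cite{GR} on hyperbolic systems with H\"older eigenvalues. Following D'Ancona and Spagnolo \cite{DS}, they use the cofactor matrix to make the principal part scalar. They then replace the eigenvalues by smooth ones, kept apart by a small parameter, and obtain a Gevrey index by choosing this parameter as a power of the frequency. We keep this scheme, with two changes.

First, complex roots depending on two variables cannot in general be labelled continuously, so they cannot be mollified. We regularise them by replacing the coefficients with piecewise polynomials. Their separation takes the form of measuring all errors against $\prod_j(|\lambda-\lambda_j|+\sigma)$, where $\sigma$ is small.

Second, the Cauchy problem is now ill posed, and the derivatives of the roots cannot be absorbed by a Gevrey weight in an energy estimate. We show that they are large only near a controlled number of convex arcs, and we compensate for them with a convex function $\Psi$ of small gradient. The energy estimate is replaced by a maximum principle for $|u|\esp^{\tau\phi}$, where the weight $\phi$ contains $\Psi$.

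\medskip
As usual, $\gamma^s(\Omega)$ denotes the space of $f\in C^\infty(\Omega)$ that satisfy $|\partial^\alpha f|\le C_K^{|\alpha|+1}(\alpha!)^s$ on each compact set $K\subset\Omega$. For $s>1$ it is not quasianalytic. The main result is the following.

\begin{theorem}\label{thm1}
Let $P$ be a scalar elliptic operator with coefficients in $\gamma^s(\Omega)$, whose principal symbol has multiplicity at most $r$. Then $P$ has the unique continuation property if $r\le3$ and $1\le s<\infty$, or if $r\ge4$ and
\begin{equation}\label{index}
1\le s<1+\frac1{r-3}.
\end{equation}
\end{theorem}

The number in \eqref{index} cannot be increased, even if all coefficients except the potential are polynomials.

\begin{theorem}\label{thm2}
Let $r\ge4$ and $s>1+1/(r-3)$. There exist an integer $k\geq1$, a strip $\Omega=\{|t|<T\}$ with $T<1$, and functions $V\in\gamma^s(\Omega)$, $u\in C^\infty(\Omega)$ such that
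\[
(D_x-\partial_t)^ru-t^kD_x^ru+D_x^{r-1}u+Vu=0,\qquad 0\in\supp u\subset\{t\ge0\}.
\]
\end{theorem}

This operator is elliptic for $|t|<1$ and has order $r$. Its form, and the gluing of modes in the proof, go back to Pli\'s \cite{Pl}. The point of Theorem \ref{thm2} is that such a construction reaches exactly the index \eqref{index}.

By the cofactor reduction, the proof of Theorem \ref{thm1} also covers systems, in a smaller range.

\begin{theorem}\label{thm3}
Let $\mathcal P$ be a square system of differential operators of any order, with coefficients in $\gamma^s(\Omega)$. Assume that the determinant of its principal symbol is elliptic and has multiplicity at most $r$. Then $\mathcal P$ has the unique continuation property if $r\le2$ and $1\le s<\infty$, or if $r\ge3$ and $1\le s<1+1/(r-2)$.
\end{theorem}

Remarks \ref{rem_comp} and \ref{rem_open} give some consequences and list the cases that we do not decide.

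\section{Proof of Theorems \ref{thm1} and \ref{thm3}}

We first put both theorems in a common form. We then construct the weight, estimate the symbol and prove a local estimate. These three results are combined in Subsection \ref{sub_end}.

\subsection{Reduction to a scalar principal part}

In Theorem \ref{thm3}, let $L(z,\zeta)$ be the transposed cofactor matrix of the principal symbol of $\mathcal P$, and let $p$ be the determinant of that symbol. As in \cite{DS,GR}, the operator $P=L(z,D)\mathcal P$ has principal symbol $pI$. Its coefficients belong to $\gamma^s$, and $\mathcal Pu=0$ implies $Pu=0$. Let $m$ be the degree of $p$. Increasing $r$ and $s$ if necessary, we may assume that $s>1$ and that we are in one of two cases:
\begin{itemize}
\item[(a)] $P$ is scalar, $r\ge3$ and $(r-3)(s-1)<1$;
\item[(b)] $P$ has principal symbol $pI$, $r\ge2$ and $(r-2)(s-1)<1$.
\end{itemize}
We can therefore fix $b$ and $\delta$ with
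\begin{equation}\label{b}
\begin{gathered}
b>r-1\ \text{ in case (a)},\qquad b>r\ \text{ in case (b)},\\
0<(b-2)(s-1)<1,\qquad 0<\delta<\min\{1,\,b-r+1\}.
\end{gathered}
\end{equation}

Solutions of $Pu=0$ are smooth by ellipticity. Suppose that a solution vanishes on a non-empty open set but not identically. Then it vanishes on an open disc, relatively compact in $\Omega$, whose boundary meets $\supp u$. After a rigid motion there are a closed disc $\mathcal D\subset\Omega$, with centre $0$ and radius at most $1$, and a constant $C_*>0$ such that
\begin{equation}\label{supp}
0\in\supp u,\qquad \mathcal D\cap\supp u\subset\{t\ge-C_*x^2\}.
\end{equation}
We shall show that \eqref{supp} is impossible.

We divide $P$ by $p(z,1,0)$, so that $f(z,\lambda)=p(z,\lambda,1)$ is monic in $\lambda$. We extend the coefficients of $f$ from $\mathcal D$ to smooth functions on $\R^2$, keeping $f$ monic.

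Consider $z_0\in\mathcal D$, a real unit vector $e$, and
\begin{equation}\label{zeta}
\zeta=\xi+\irm\eta,\qquad \xi,\eta\in\R^2,\qquad 1/2\le|\eta|\le2.
\end{equation}
There are $c_0,c_1\in(0,1)$ such that $|p(z_0,\zeta)|\le c_0|\zeta|^m$ implies
\begin{equation}\label{char}
|\zeta|\le1/c_1,\qquad |\det(\zeta,e)|\ge c_1,\qquad
\sum_{n=1}^r|(e\cdot\partial_\zeta)^np(z_0,\zeta)|\ge c_1.
\end{equation}
This follows by compactness. Take a sequence along which $p(z_0,\zeta/|\zeta|)\to0$ and $(z_0,\zeta/|\zeta|,e)\to(z_*,\zeta_*,e_*)$. By ellipticity $\zeta_*$ is not a complex multiple of a real vector. Hence $|\zeta|$ stays bounded and $\det(\zeta_*,e_*)\ne0$. Moreover, $w\mapsto p(z_*,\zeta_*+we_*)$ vanishes at $0$ to an order between $1$ and $r$.

In this section the constants $c,C>0$ depend only on $P$, $f$, $\mathcal D$, $r$, $s$, $b$ and $\delta$. In particular they do not depend on the parameters $\kappa$ and $h$ introduced below. We often use the equivalence of all norms on a space of polynomials of bounded degree.

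\subsection{Regularised roots and a convex weight}

For $0<h<1$ and $G\ge1$ we write
\begin{equation}\label{scales}
l=hG^{-1/2},\qquad \sigma=hG^{1/2}=Gl,\qquad \beta=\min\{1,\,h^{1-\delta}G^{3/2}\}.
\end{equation}
Here $l$ is the radius of a disc, $G$ is the speed at which the roots move on that disc, and $\sigma$ is the distance below which roots are not distinguished.

\begin{proposition}\label{prop_weight}
For every $\kappa\in(0,1)$ there are $G_0\ge1/\kappa$ and a convex function $\Psi\in C^1(\R^2)$, with $|\nabla\Psi|\le\kappa$, such that the following holds. For all small $h$ and all $z_0\in\mathcal D$ one can choose $G\ge G_0$ so that:
\begin{itemize}
\item[(i)] $\sigma\to0$ as $h\to0$, uniformly in $z_0$;
\item[(ii)] either $G=G_0$, or there is a unit vector $e\in\R^2$ such that, for $|z-z_0|\le l$,
\[
\Psi(z)\ge\Psi(z_0)+\nabla\Psi(z_0)\cdot(z-z_0)+G\,(e\cdot(z-z_0))^2;
\]
\item[(iii)] for $z\in\R^2$ with $|z-z_0|\le l$, and $\lambda\in\CC$ with $|\lambda|\le4/c_1^2$,
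\[
|f(z,\lambda)-f(z_0,\lambda)|\le C\sum_{n=1}^m\sigma^n|\partial_\lambda^nf(z_0,\lambda)|+C\beta|f(z_0,\lambda)|.
\]
\end{itemize}
\end{proposition}

The combination of Taylor approximation and semialgebraic geometry in the proof is a method of Yomdin, see \cite{YC}. The Sobolev regularity of roots proved in \cite{PR} is a related result, which we do not use.

\begin{proof}
Put $\theta=1/(m+1)$, $\eps_k=2^{-k}$ and $G_k=\eps_k^{\theta-1}$. We only use indices $k\ge k_0$, where $k_0$ is large.

\smallskip
\emph{Step 1. Regularisation.} Divide $[-1,1]^2$ into at most $C\eps_k^{-\theta/2}$ squares $S$ of side at most $\eps_k^{\theta/4}$. Let $F_{k,S}$ be obtained from $f$ by replacing each coefficient with its Taylor polynomial of degree $d$ at the centre of $S$. We fix $d\ge24m/(\theta\delta)$. Then, at real points within distance $\eps_k$ of $S$,
\begin{equation}\label{approx}
\text{the coefficients of }f-F_{k,S}\text{ are }O(\eps_k^{6m/\delta}).
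\end{equation}
On bounded subsets of $\CC^2$, the coefficients of $F_{k,S}$ and their gradients are bounded uniformly in $k$ and $S$.

Let $\Delta(z)$ be the discriminant, with respect to $\lambda$, of the product of the distinct irreducible factors of $F_{k,S}$ in $\CC[z,\lambda]$. It is a non-zero polynomial of bounded degree. On any ball in $\CC^2$ where $\Delta$ has no zeros,
\begin{equation}\label{branches}
F_{k,S}(z,\lambda)=\prod_{n=1}^m(\lambda-\lambda_n(z)),
\end{equation}
where the $\lambda_n$ are holomorphic and any two of them are either identical or nowhere equal. Define
\[
E_{k,S}=\{z\in\R^2:\ \Delta(z')=0\text{ for some }z'\in\CC^2\text{ with }|z'-z|<\eps_k\}.
\]

\smallskip
\emph{Step 2. The weight.} Let $z_*$ maximise $|\Delta|$ on a closed real disc of radius $\rho$. By equivalence of norms, $|\nabla\Delta|\le C|\Delta(z_*)|/\rho$ on the complex ball of radius $\rho$ about $z_*$. So $\Delta$ has no zero within distance $c\rho$ of $z_*$, and $E_{k,S}$ contains no disc of radius $C\eps_k$. Hence every point of $S\cap E_{k,S}$ lies within $C\eps_k$ of
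\[
\Sigma_{k,S}=\partial E_{k,S}\cap[-2,2]^2.
\]

The sets $\Sigma_{k,S}$ have empty interior. By the Tarski--Seidenberg theorem they belong to one semialgebraic family, parametrised by $\eps_k$ and the coefficients of $\Delta$. In such a family, each planar set with empty interior is a union of a uniformly bounded number of points, segments, and graphs of convex or concave functions on open intervals. This is the $C^2$ cell decomposition theorem \cite[Chapters 3 and 7]{vdD}, with the cells refined according to the sign of the second derivative. Each piece lies in the boundary of its closed convex hull. Thus $\Sigma_{k,S}$ is covered by the boundaries of at most $C$ compact convex sets $K\subset[-2,2]^2$.

Let $\varphi$ be the multiple of $\exp(-\sqrt{1+|z|^2})$ with integral $1$, let $\varphi_\eps(z)=\eps^{-2}\varphi(z/\eps)$, and set
\[
\psi_K=\dist(\cdot,K)*\varphi_{\eps_k}.
\]
This function is smooth and convex, $|\nabla\psi_K|\le1$, and $|\psi_K-\dist(\cdot,K)|\le C\eps_k$. The Hessian of $\dist(\cdot,K)$ is a non-negative matrix valued measure, and $\log\varphi$ is $1$-Lipschitz. Therefore, as quadratic forms,
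\begin{equation}\label{harnack}
\psi_K''(z)\ge\esp^{-|z-z'|/\eps_k}\psi_K''(z'),\qquad z,z'\in\R^2.
\end{equation}

Let $z_0\in S\cap E_{k,S}$. Choose $K$ and $z_1\in\partial K$ with $|z_1-z_0|\le C\eps_k$, and let $\mathbf n$ be the outer unit normal to a supporting line at $z_1$. For $a>0$, the second difference of $\dist(\cdot,K)$ at $z_1$ with step $a\eps_k\mathbf n$ is at least $a\eps_k$. For a large fixed $a$, that of $\psi_K$ is then at least $\eps_k$. So $\psi_K''$ has an eigenvalue at least $c/\eps_k$ at some point within $C\eps_k$ of $z_0$. If $e$ is a corresponding unit eigenvector, \eqref{harnack} gives
\begin{equation}\label{hess}
\psi_K''(z)\ge c_2\eps_k^{-1}\,e\otimes e\qquad\text{for }|z-z_0|\le\eps_k,
\end{equation}
with a uniform constant $c_2>0$. We define
\[
\Psi=\frac2{c_2}\sum_{k>k_0}\eps_k^\theta\sum_S\sum_K\psi_K,\qquad G_0=\eps_{k_0}^{\theta-1}.
\]
There are at most $C\eps_k^{-\theta/2}$ pairs $(S,K)$ for each $k$. So the series converges locally in $C^1$, and $|\nabla\Psi|\le C\eps_{k_0}^{\theta/2}$. We fix $k_0$ so large that $|\nabla\Psi|\le\kappa$ and $G_0\ge1/\kappa$.

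\smallskip
\emph{Step 3. Choice of $G$.} Fix $z_0$. For each $k$ choose a square $S\ni z_0$ and write $F_k=F_{k,S}$. Call $k$ \emph{bad} if $z_0\in E_{k,S}$, and \emph{good} otherwise. Let $k_1$ be the first index such that $hG_{k_1}^{-1/2}>\eps_{k_1}/16$. For small $h$ we have $k_1>k_0$ and $\eps_{k_1}\le16h$. Let $k$ be the largest bad index in $(k_0,k_1]$, or $k=k_0$ if there is none. We take $G=G_k$.

By the definition of $k_1$ we have $l\le\eps_k/8$, and even $l\le\eps_k/16$ if $k<k_1$. Moreover $\sigma\le hG_{k_1}^{1/2}\le\eps_{k_1}^\theta$, which proves (i). Statement (ii) follows from \eqref{hess}, since all the other terms of $\Psi$ are convex.

If $k=k_1$, then $\sigma\ge\eps_k^\theta/16$, so $l\le C\sigma^m$. Since $\partial_\lambda^mf=m!$, the Lipschitz continuity of $f$ gives (iii).

Assume from now on that $k<k_1$. Let $j$ be the least index greater than $k$ such that $\eps_j\le h^{\delta/2}$. For small $h$ we have $j\le k_1$, so $k+1,\dots,j$ are good. Also $\eps_j\ge\frac12\min\{\eps_k,h^{\delta/2}\}$ and $\eps_k^{-1}\le G^2$. Hence $\rho=l/\eps_j$ satisfies, for small $h$,
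\begin{equation}\label{rho}
\rho\le1/8,\qquad \rho\log(1/h)\le h^{1-\delta}G^{3/2}.
\end{equation}

\smallskip
\emph{Step 4. The roots of $F_j$ move at speed at most $CG$.} Let $k<i\le j$. The roots of $F_i$ are holomorphic on the complex ball $|z-z_0|<\eps_i$. On this ball each root takes values within $C\eps_i^{1/m}$ of the finite set of roots at $z_0$. By connectedness its oscillation is at most $C\eps_i^{1/m}$. By Cauchy's estimates, on $|z-z_0|\le\eps_i/2$ its first derivatives are $O(G_i)$ and its second derivatives are $O(\eps_i^{-2})$.

Now let $k<i<j$, let $z$ be real with $|z-z_0|\le l$, let $\mathbf n$ be a real unit vector, and let $\mu$ be one of the holomorphic roots of $F_{i+1}$. Consider the $m+1$ points $z+n\eps_i^4\mathbf n$, $0\le n\le m$. They lie within $\eps_{i+1}/2$ of $z_0$. By \eqref{approx}, at each of them $\mu$ is within $C\eps_i^6$ of a root of $F_i$. At two of these points it is the same holomorphic root $\tilde\mu$. Comparing difference quotients gives
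\[
|\partial_{\mathbf n}\mu(z)-\partial_{\mathbf n}\tilde\mu(z)|\le C\eps_i^6\eps_i^{-4}+C\eps_i^4\eps_i^{-2}\le C\eps_i^2.
\]
These errors are summable in $i$, and $G_{k+1}\le2G$. So the roots $\lambda_n$ of $F_j$ have gradient $O(G)$ on the real disc $|z-z_0|\le l$, and there
\begin{equation}\label{move}
|\lambda_n(z)-\lambda_n(z_0)|\le CGl=C\sigma.
\end{equation}

\smallskip
\emph{Step 5. Proof of (iii).} Put $d_n=\lambda-\lambda_n(z_0)$ and $w_n=\lambda_n(z)-\lambda_n(z_0)$. Number the roots so that $|d_1|$ is minimal. We claim that
\begin{equation}\label{rel}
|w_n-w_1|\le C\beta(|d_n|+\sigma).
\end{equation}
If $\beta=1$ this follows from \eqref{move}. Let $\beta<1$, so that $\rho\log(1/h)\le\beta$ by \eqref{rho}. We may assume that $g=\lambda_n-\lambda_1$ is not identically zero. It is then bounded and has no zeros on the complex ball of radius $\eps_j$ about $z_0$. Write $g=C\esp^{-H}$ with $H$ holomorphic and $\operatorname{Re}H>0$, and let $a=\operatorname{Re}H(z_0)$. The Borel--Carath\'eodory inequality gives $|H(z)-H(z_0)|\le3\rho a\le a/2$. Hence
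\[
|w_n-w_1|=|g(z)-g(z_0)|\le3\rho a\,\esp^{3\rho a}|g(z_0)|.
\]
If $a\le4\log(1/h)$, this is at most $C\beta|g(z_0)|\le2C\beta|d_n|$. Otherwise it is at most $C\rho a\esp^{-a/2}\le C\rho h\le C\beta\sigma$. This proves \eqref{rel}.

We have $F_j(z,\lambda)=\prod(d_n-w_n)$ and $F_j(z_0,\lambda-w_1)=\prod(d_n-w_1)$. By \eqref{move} and \eqref{rel},
\begin{align*}
|F_j(z,\lambda)-F_j(z_0,\lambda-w_1)|&\le C\beta\prod_{n=1}^m(|d_n|+\sigma)\\
&\le C\beta\sum_{n=0}^m\sigma^n|\partial_\lambda^nF_j(z_0,\lambda)|.
\end{align*}
The last step holds because the norm of the polynomial $w\mapsto\prod(d_n+\sigma w)$ is comparable to the product of the norms of its factors. By Taylor's formula,
\[
|F_j(z_0,\lambda-w_1)-F_j(z_0,\lambda)|\le C\sum_{n=1}^m\sigma^n|\partial_\lambda^nF_j(z_0,\lambda)|.
\]
So (iii) holds with $F_j$ in place of $f$. By \eqref{approx}, passing to $f$ produces errors $O(h^{3m})$. These are absorbed by the term $\sigma^m|\partial_\lambda^mf|\ge h^m$.
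\end{proof}

\subsection{Symbol estimates}

We tie $h$ to the frequency by setting
\[
\tau=h^{-b},\qquad J=\tau h^2=\tau\sigma l=\tau Gl^2,
\]
where $G$ is given by Proposition \ref{prop_weight}. Since $b>2$, $J$ is a positive power of $\tau$. Write
\[
\tau^{-m}P(z,\tau\zeta)=p(z,\zeta)I+\tau^{-1}B_\tau(z,\zeta).
\]
The polynomial $B_\tau$ has degree at most $m-1$, and its coefficients satisfy Gevrey estimates uniformly in $\tau\ge1$. Define the scalar symbol
\[
A_\tau=p+\tau^{-1}B_\tau\ \text{ in case (a)},\qquad A_\tau=p\ \text{ in case (b)}.
\]
By \eqref{b} and \eqref{scales}, as $h\to0$,
\begin{equation}\label{balance}
\begin{aligned}
(\beta+\sigma)/\tau&\le2h^{b+1-\delta}G^{3/2}=o(\sigma^r)&&\text{in case (a)},\\
1/\tau&=o(\sigma^r)&&\text{in case (b)}.
\end{aligned}
\end{equation}

Assume that the disc $|z-z_0|\le l$ lies in $\mathcal D$. A superscript $\sharp$ means that all coefficients are replaced by the sum of the terms of degree less than $J$ in their Taylor series at $z_0$. Let $2\nu=1-(b-2)(s-1)>0$. Since $l\le h$, we have $lJ^{s-1}\le l^{2\nu}$. For $1\le n\le J+1$ and small $h$, the Gevrey estimates therefore give the bound
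\begin{equation}\label{taylor}
C(Cl\,n^{s-1})^n\le Cl^{\nu n}
\end{equation}
for the Taylor term of degree $n$ of a coefficient on the complex ball $|z-z_0|\le2l$. The same bound holds for the Taylor remainder of order $n$ on the real disc $|z-z_0|\le l$. This is the only use of Gevrey regularity.

\begin{lemma}\label{lem_symbol}
Let $e$ be a real unit vector, let $\zeta$ be as in \eqref{zeta}, and put
\[
N=\max_{w\in\CC,\ |w|\le\sigma}|A_\tau(z_0,\zeta+we)|.
\]
For small $h$ we have $N\ge c\sigma^r|\zeta|^m$, and
\[
|A^\sharp_\tau(z,\zeta+\omega)|\le CN\qquad\text{for }z,\omega\in\CC^2,\ |z-z_0|\le2l,\ |\omega|\le\sigma.
\]
\end{lemma}

\begin{proof}
We first prove the lower bound, and the upper bound for $A_\tau$ at real points with $|z-z_0|\le l$. If $|p(z_0,\zeta)|\ge c_0|\zeta|^m$, then $N\ge c_0|\zeta|^m/2$ for small $h$, and both bounds are clear.

Otherwise \eqref{char} holds for every real unit vector. Put
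\[
p_0=|p(z_0,\zeta)|,\qquad X=\max_{|w|\le\sigma}|p(z_0,\zeta+we)-p(z_0,\zeta)|.
\]
By \eqref{char}, $X\ge c\sigma^r$. Again by \eqref{char}, for $|\omega|\le2\sigma$ we can write $\zeta+\omega=(1+w')(\zeta+we)$ with $|w|+|w'|\le C\sigma$. Since $p$ is homogeneous,
\[
|p(z_0,\zeta+\omega)-p(z_0,\zeta)|\le C(X+\sigma p_0).
\]
By Cauchy's estimates, the same bound holds for $\sigma^n|\partial_{\zeta_1}^np(z_0,\zeta+\omega)|$ if $1\le n\le m$ and $|\omega|\le\sigma$. For $\zeta'=\zeta+\omega$ we have $|\zeta'|\le2/c_1$, $|\zeta_2'|\ge c_1/2$ and $p(z,\zeta')=(\zeta_2')^mf(z,\zeta_1'/\zeta_2')$. So Proposition \ref{prop_weight}(iii) yields
\begin{equation}\label{osc}
|p(z,\zeta+\omega)-p(z_0,\zeta)|\le C\bigl(X+(\beta+\sigma)p_0\bigr).
\end{equation}
In case (b) we have $p_0\le N$ and $X\le2N$, and both bounds follow. In case (a) we use that $B_\tau(z,\zeta+\omega)-B_\tau(z_0,\zeta)=O(\sigma)$. We have
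\[
p_0\le N+C/\tau,\qquad X\le2N+C\sigma/\tau.
\]
By \eqref{balance}, $(\beta+\sigma)/\tau=o(X)$. Hence $X\le4N$, which gives the lower bound. By \eqref{osc},
\[
|A_\tau(z,\zeta+\omega)|\le C\bigl(N+X+(\beta+\sigma)/\tau\bigr)\le CN.
\]

Finally, fix an integer $n_0\ge r/\nu$. Let $A_\tau^\flat$ be the sum of the Taylor terms of $A_\tau$ at $z_0$ of degree less than $n_0$. By \eqref{taylor}, both $A_\tau-A_\tau^\flat$ on the real disc and $A_\tau^\sharp-A_\tau^\flat$ on the complex ball are $O(l^r|\zeta|^m)=O(N)$. Thus $A_\tau^\flat=O(N)$ on the real disc. Since its degree is bounded, the same holds on the complex ball.
\end{proof}

\subsection{A local estimate}

The next lemma says that an approximate solution cannot have a sharp peak in a non-characteristic direction. Its proof is Holmgren's duality argument, with a truncated Neumann series as in the analytic regularity theory of \cite[Section 8.6]{Ho83}.

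\begin{lemma}\label{lem_local}
Given $m$ and $C_0$, there exist $\rho\in(0,1/4)$, $M\ge1$, constants $c,C>0$ and $\chi\in C_c^\infty(\{|y|<\rho\})$ with $\chi(0)=1$ such that the following holds for all large $J$. Let
\[
Q=\sum_{|\alpha|\le m}\bigl(q_\alpha(y)I+q_\alpha'(y)\bigr)(J^{-1}D_y)^\alpha,
\]
where the scalars $q_\alpha$ and the matrices $q_\alpha'$ are holomorphic in the unit polydisc of $\CC^2$, and
\[
|q_\alpha|\le C_0,\qquad \|q_\alpha'\|\le\rho,\qquad \sum_{n=0}^m|q_{(n,0)}(0)|\ge1.
\]
If $v$ is smooth on the real disc $|y|\le1$ and $|v(y)|\le\esp^{J(|y|^2-My_1^2)}$ there, then
\[
\Bigl|\int\chi(y)\,\esp^{-2J|y|^2}v(y)\,dy\Bigr|\le C\esp^{-cJ}+C\esp^{J}\sup_{|y|\le1}|Qv|.
\]
\end{lemma}

\begin{proof}
In this proof constants depend only on $m$ and $C_0$. Let $E=\esp^{-2J(y_1^2+y_2^2)}$ and $\tilde Q=E^{-1}\,{}^tQ\,E$, where ${}^tQ$ is the formal transpose. On the polydisc of radius $2\rho$,
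\[
\tilde Q=\sum_{|\alpha|\le m}\bigl(\irm^{|\alpha|}q_\alpha(0)I+O(\rho+J^{-1})\bigr)(J^{-1}\partial_y)^\alpha,
\]
with holomorphic coefficients.

Put $a_n=\irm^nq_{(n,0)}(0)$. There is $\mu_0=\mu_0(m)>0$ such that, for some $\mu\in[\mu_0,1]$ and some $k$,
\begin{equation}\label{dominant}
\sum_{n\ne k}|a_n|\mu^n\le\tfrac14\esp^{-m}|a_k|\mu^k.
\end{equation}
Indeed, two non-zero terms $|a_n|\mu^n$ are within a factor $4m\esp^m$ of each other only when $\log\mu$ lies in an interval of length at most $2\log(4m\esp^m)$. It suffices to avoid these intervals, of which there are fewer than $(m+1)^2$. Note that $|a_k|\mu^k\ge\mu_0^m/2$.

For holomorphic vector valued functions $g$ and $R\le2\rho$ set
\[
\|g\|_R=\sup_{|y_1|,|y_2|<R}\esp^{-\mu J|y_1|}|g(y)|,\qquad
\mathcal Ig(y)=J\int_0^{y_1}g(w,y_2)\,dw.
\]
Then $\|\mathcal Ig\|_R\le\mu^{-1}\|g\|_R$. Take $\rho\le\mu_0$ and let $R'=R-1/(\rho J)$. Cauchy's estimates on circles of radii $1/(\mu J)$ and $1/(\rho J)$ give
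\begin{equation}\label{cauchy}
\|J^{-1}\partial_{y_1}g\|_{R'}\le\esp\mu\|g\|_R,\qquad
\|J^{-1}\partial_{y_2}g\|_{R'}\le\rho\|g\|_R.
\end{equation}
Write $\tilde Q=a_k(J^{-1}\partial_{y_1})^k-S$ and $T=a_k^{-1}\mathcal I^k$, so that $\tilde QT=I-ST$. By \eqref{dominant} and \eqref{cauchy},
\[
\|STg\|_{R-m/(\rho J)}\le\bigl(\tfrac14+C(\rho+J^{-1})\bigr)\|g\|_R\le\tfrac12\|g\|_R,
\]
once $\rho$ is fixed small enough and $J$ is large.

Let $g_0$ be a constant unit vector, let $n_1=[\rho^2J/m]-1$, and set
\[
g=T\sum_{n<n_1}(ST)^ng_0.
\]
Then $\tilde Qg=g_0-(ST)^{n_1}g_0$. Starting from the radius $2\rho$ we obtain
\[
\|(ST)^{n_1}g_0\|_\rho\le2^{-n_1},\qquad \|(J^{-1}\partial_y)^\alpha g\|_\rho\le C\quad(|\alpha|\le m).
\]
Choose $\chi$ equal to $1$ for $|y|\le\rho/2$. Integration by parts gives
\[
\int\chi E\,v\cdot g_0=\int\chi E\,Qv\cdot g+\int\chi E\,v\cdot(ST)^{n_1}g_0-\int E\,v\cdot[\tilde Q,\chi]g.
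\]
The first term on the right is at most $C\esp^J\sup|Qv|$ in modulus. For real $y$ we have $E|v|\esp^{\mu J|y_1|}\le\esp^{J/(4M)-J|y|^2}$, and the commutator is supported in $|y|\ge\rho/2$. So the other two terms are bounded by
\[
C\esp^{J/(4M)}\bigl(2^{-n_1}+\esp^{-J\rho^2/4}\bigr).
\]
This is at most $C\esp^{-cJ}$ if $M$ is large enough.
\end{proof}

\subsection{Conclusion of the proof of Theorems \ref{thm1} and \ref{thm3}}\label{sub_end}

For $z_0,e,\zeta,N$ as in Lemma \ref{lem_symbol}, let $U$ be the rotation taking $(1,0)$ to $e$, and put $z=z_0+lUy$. Then $\tau^{-1}D_z=\sigma UJ^{-1}D_y$. Consider the operator
\begin{equation}\label{Q}
Q=N^{-1}\tau^{-m}\,\esp^{-\irm\tau\zeta\cdot(z-z_0)}\,P^\sharp\,\esp^{\irm\tau\zeta\cdot(z-z_0)}.
\end{equation}
It has the form required in Lemma \ref{lem_local}, with
\[
\sum_\alpha q_\alpha(y)\omega^\alpha=N^{-1}A_\tau^\sharp(z_0+lUy,\zeta+\sigma U\omega).
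\]
The definition of $N$ gives $\sum_n|q_{(n,0)}(0)|\ge1$. Lemma \ref{lem_symbol} gives $|q_\alpha|\le C_0$, where $C_0$ does not depend on $\kappa$. In case (a) we have $q_\alpha'=0$. In case (b) we have $\|q_\alpha'\|\le C/(\tau\sigma^r)$, which tends to $0$ by \eqref{balance}. So Lemma \ref{lem_local} applies for small $h$, uniformly in $z_0,e,\zeta$, with $M$ and $\chi$ independent of $\kappa$.

We now fix $\kappa<1/(64M^2)$, take $G_0$ and $\Psi$ from Proposition \ref{prop_weight}, and set
\[
\phi(z)=-t+G_0(Mt^2-x^2)+M\bigl(\Psi(z)-\Psi(0)\bigr),\qquad R=\frac1{8MG_0}.
\]
We choose $\kappa$ so small that also $G_0\ge4C_*$ and $\{|z|\le R\}\subset\mathcal D$. On this disc, $1/2\le|\nabla\phi|\le2$ and $MG_0t^2\le|t|/8$. At its points in $\supp u$, \eqref{supp} gives $-t\le-|t|+2C_*x^2$, and hence
\[
\phi(z)\le-\tfrac12G_0|z|^2+M\kappa|z|.
\]
For $R/2\le|z|\le R$ the right-hand side is at most $R(M\kappa-1/(64M))<0$. On the other hand, $\phi(0)=0$ and $0\in\supp u$. So for large $\tau$ the maximum of $|u|\esp^{\tau\phi}$ over $|z|\le R$ is positive and is attained at a point $z_0$ with $|z_0|\le R/2$.

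We multiply $u$ by a constant so that $|u(z_0)|=1$. Interior elliptic estimates, rescaled to discs of radius $1/\tau$, give
\begin{equation}\label{interior}
|\partial^\alpha u(z)|\le C_\alpha\tau^{|\alpha|}\esp^{\tau(\phi(z_0)-\phi(z))},\qquad|z-z_0|\le l.
\end{equation}
For $\alpha=0$ this holds with constant $1$.

Let $\eta=\nabla\phi(z_0)$. Take $G$ and $e$ from Proposition \ref{prop_weight}, with $e=(1,0)$ if $G=G_0$. By (ii) and the convexity of $\Psi$, in both alternatives
\[
\phi(z)-\phi(z_0)-\eta\cdot(z-z_0)\ge MG\,(e\cdot(z-z_0))^2-G|z-z_0|^2
\]
for $|z-z_0|\le l$. For $\xi\in\R^2$ put $\zeta=\xi+\irm\eta$ and
\[
v_\xi(y)=\esp^{-\irm\tau\zeta\cdot(z-z_0)}u(z)=\esp^{-\irm\tau l\,\xi\cdot Uy}v_0(y).
\]
Since $\tau Gl^2=J$, we get $|v_\xi(y)|\le\esp^{J(|y|^2-My_1^2)}$ for $|y|\le1$. Moreover $P^\sharp u=(P^\sharp-P)u$. So \eqref{taylor}, \eqref{interior} and $N\ge ch^r$ show that the operator \eqref{Q} satisfies
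\[
\sup_{|y|\le1}|Qv_\xi|\le Ch^{-r}l^{\nu J}\esp^J\le\esp^{-2J}
\]
for small $h$.

Let $W=\chi\,\esp^{-2J|y|^2}v_0$. As $\xi$ is arbitrary, Lemma \ref{lem_local} shows that its Fourier transform satisfies $|\widehat W(\omega)|\le C\esp^{-cJ}$ for all $\omega\in\R^2$. By \eqref{interior}, the derivatives of $W$ of order at most $4$ are $O(\tau^4)$. So we also have $|\widehat W(\omega)|\le C\tau^4(1+|\omega|)^{-4}$. Combining the two bounds,
\[
1=|W(0)|\le C\tau^3\esp^{-cJ/4}\int_{\R^2}(1+|\omega|)^{-3}\,d\omega.
\]
The right-hand side tends to $0$ as $h\to0$, because $J$ is a positive power of $\tau$. Hence \eqref{supp} is impossible, and both theorems are proved. \qed

\begin{remark}\label{rem_comp}
If $p$ is real, its roots occur in conjugate pairs, so $r\le m/2$. Thus every scalar elliptic operator in the plane of order at most six, with real principal part and Gevrey coefficients of any order, has the unique continuation property. No factorisation or smoothness of the roots is needed. For $r\ge4$, in contrast with \cite{Goo}, Theorem \ref{thm1} admits variable principal parts and all terms of order $m-1$. The price is Gevrey regularity, and Theorem \ref{thm2} shows that it has to be paid.
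\end{remark}

\section{Proof of Theorem \ref{thm2}}

Choose $s'>1$ with $(r-3)(s-s')>1$, and then a large integer $q$ with
\begin{equation}\label{q}
\bigl((r-3)q-r-4\bigr)(s-s')>q+r+2.
\end{equation}
Let $k=(r-1)q$ and $P_0=(D_x-\partial_t)^r-t^kD_x^r+D_x^{r-1}$. The function $\esp^{n(t+\irm x)}w(t)$ is annihilated by $P_0$ exactly when
\begin{equation}\label{ode}
(-\partial_t)^rw=\mu^rw,\qquad \mu(t,n)=\bigl(n^{r-1}(nt^k-1)\bigr)^{1/r}.
\end{equation}
We construct solutions of \eqref{ode} close to the turning point $nt^k=1$ and glue them together.

\subsection{Estimates of the modes}

Starting from a small $t_0>0$, define
\[
\ell_j=t_j^{q+r+2},\qquad t_{j+1}=t_j-\ell_j,\qquad n_j=t_j^{-k}(1+t_j^{q+r}).
\]
Then $t_j$ decreases to $0$. We only use large $j$, and $\sim$ means that the quotient tends to $1$ uniformly as $j\to\infty$. We have $\ell_{j+1}\sim\ell_j$ and
\[
n_{j+1}-n_j\sim k\,t_j^{r+1-(r-2)q}.
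\]
For complex $t$ with $|t-t_j|\le20r\ell_j$, and $n_j\le n\le n_{j+1}$, we have $nt^k-1\sim t_j^{q+r}$. With the principal branch in \eqref{ode}, this gives
\begin{equation}\label{mu}
\mu\sim t_j^{1-(r-2)q},\qquad \partial_n\mu\sim r^{-1}t_j^{1-r},\qquad \ell_j\,\partial_t\mu/\mu=O(t_j).
\end{equation}
Write $\mu_j=\mu(\cdot,n_j)$ and $N_j=(k/r)\,t_j^{r+4-(r-3)q}$. It follows from these relations and \eqref{q} that
\begin{equation}\label{N}
\mu_{j+1}-\mu_j\sim N_j/\ell_j,\qquad n_{j+1}-n_j=o(N_j/\ell_j),\qquad \ell_j^{-1}\le N_j^{s-s'}.
\end{equation}

We reduce \eqref{ode} with $n=n_j$ to Sylvester form by setting
\[
(-\partial_t)^iw=\mu_j^i\exp\Bigl(-\int_{t_j}^t\mu_j\Bigr)Y_i,\qquad 0\le i\le r-1.
\]
Let $\Pi$ be the cyclic shift $(Y_0,\dots,Y_{r-1})\mapsto(Y_1,\dots,Y_{r-1},Y_0)$. The equation becomes
\[
Y'=\mu_j(I-\Pi)Y-(\mu_j'/\mu_j)\operatorname{diag}(0,\dots,r-1)\,Y.
\]
Let $Y$ be the holomorphic solution equal to $\mathbf 1=(1,\dots,1)$ at $t_*=t_j+10r\ell_j$.

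The matrix $I-\Pi$ is normal and annihilates $\mathbf 1$. Its non-zero eigenvalues have arguments of modulus at most $\pi/2-\pi/r$. If $|t-t_j|\le3\ell_j$, then $|\arg(-\mu_j\,dt)|\le\pi/r$ along the segment from $t_*$ to $t$. So the propagator of $Y'=\mu_j(I-\Pi)Y$ along this segment has norm at most $1$. By \eqref{mu}, Duhamel's formula and Gronwall's lemma, $Y(t)=\mathbf 1+O(t_j)$.

We obtain entire solutions $u_j$ of $P_0u_j=0$ such that, for $|t-t_j|\le3\ell_j$ and $0\le i\le r-1$,
\begin{equation}\label{modes}
\begin{gathered}
(D_x-\partial_t)^iu_j=\mu_j^iE_j\,(1+O(t_j)),\\
E_j=b_j\exp\Bigl(n_j(t+\irm x)-\int_{t_j}^t\mu_j\Bigr).
\end{gathered}
\end{equation}
We choose the constants $b_j>0$ successively so that $E_{j+1}=E_j$ at $(t_j,0)$. By \eqref{N}, for complex $(t,x)$ with $|t-t_j|\le\ell_j$ and $|\operatorname{Im}x|\le\ell_j$,
\begin{equation}\label{ratio}
\log|E_{j+1}/E_j|=-N_j\operatorname{Re}(t-t_j)/\ell_j+o(N_j).
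\end{equation}
Since $\mu_j=o(n_j)$, we also have
\[
\log E_{j+1}(t_{j+1},0)-\log E_j(t_j,0)\sim-t_j^{-k}\ell_j.
\]
Summing in $j$, we find that for $|t-t_j|\le3\ell_j$ and $|\operatorname{Im}x|\le\ell_j$,
\begin{equation}\label{decay}
\log|E_j|\sim-t_j^{1-k}/(k-1).
\end{equation}

\subsection{Conclusion of the proof of Theorem \ref{thm2}}

Take $\chi\in\gamma^{s'}(\R)$ equal to $1$ on $(-\infty,1/5]$ and to $0$ on $[1/3,\infty)$. The intervals $I_j=\{|t-t_j|\le2\ell_j/5\}$ are disjoint. For $t\in I_j$ put
\[
u=\chi(-y)u_j+\chi(y)u_{j+1},\qquad y=(t-t_j)/\ell_j.
\]
Put $u=u_j$ between $I_j$ and $I_{j-1}$, and $u=0$ for $t\le0$. By \eqref{decay} and Cauchy's estimates, all derivatives of $u$ tend to $0$ as $t\to0^+$. So $u$ is smooth on a strip $|t|<T$, and $0\in\supp u$ by \eqref{modes}.

The function $P_0u$ vanishes outside the layers $1/5\le|y|\le1/3$. We set $V=-P_0u/u$ on these layers and $V=0$ elsewhere. Near the layer with $y>0$ we have $u=u_j(1+\chi F_0)$ and
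\[
V=-\frac1{1+\chi F_0}\sum_{i=1}^r\binom ri(-\ell_j)^{-i}\chi^{(i)}(y)F_{r-i},\qquad
F_i=\frac{(D_x-\partial_t)^iu_{j+1}}{u_j}.
\]
By \eqref{modes} and \eqref{ratio}, the functions $F_0,\dots,F_{r-1}$ are holomorphic and $O(\esp^{-N_j/12})$ on the complex $\ell_j/10$-neighbourhood of the layer. In particular $u\ne0$ on the layer, and $V$ is smooth across its edges.

In the variables $(y,x/\ell_j)$, consider the Banach algebra norm
\[
\sum_\alpha\eps^{|\alpha|}(\alpha!)^{-s'}\sup|\partial^\alpha g|,
\]
where the supremum is over the layer and $\eps>0$ is small and fixed. In this norm $\chi,\dots,\chi^{(r)}$ are bounded and the $F_i$ are $O(\esp^{-N_j/12})$. A Neumann series shows that $(1+\chi F_0)^{-1}$ is bounded. Therefore
\[
|\partial^\alpha_{t,x}V|\le C^{|\alpha|+1}(\alpha!)^{s'}\ell_j^{-|\alpha|}\esp^{-N_j/13}.
\]
The layer with $y<0$ is treated in the same way, with $u_j$ and $u_{j+1}$ interchanged. By \eqref{N},
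\[
\ell_j^{-|\alpha|}\esp^{-N_j/26}\le N_j^{(s-s')|\alpha|}\esp^{-N_j/26}\le C^{|\alpha|}(\alpha!)^{s-s'}.
\]
Hence $|\partial^\alpha V|\le C^{|\alpha|+1}(\alpha!)^s\esp^{-N_j/26}$ for $t\in I_j$. Since $N_j\to\infty$, the function $V$ is smooth across $t=0$ and belongs to $\gamma^s$ on the strip. By construction $P_0u+Vu=0$. \qed

\begin{remark}\label{rem_open}
Theorems \ref{thm1} and \ref{thm2} identify the threshold for scalar operators. They do not decide the endpoint $s=1+1/(r-3)$, or the case $r=3$ with coefficients that are merely $C^\infty$. For systems with $r\ge4$ they show, together with Theorem \ref{thm3}, that the threshold lies between $1+1/(r-2)$ and $1+1/(r-3)$. We do not claim that Theorem \ref{thm3} is sharp. The difference comes from \eqref{balance}: scalar lower order terms can be frozen together with the principal part, so that only their variation has to be absorbed.
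\end{remark}

\begin{thebibliography}{MRV11}

\bibitem[Bro80]{Br}
M.~D. Bronshtein.
\newblock The Cauchy problem for hyperbolic operators with characteristics of variable multiplicity.
\newblock {\em Trudy Moskov. Mat. Obshch.}, 41:83--99, 1980.

\bibitem[Cal58]{Cal}
A.~P. Calder\'on.
\newblock Uniqueness in the Cauchy problem for partial differential equations.
\newblock {\em Amer. J. Math.}, 80:16--36, 1958.

\bibitem[Car39]{Car}
T.~Carleman.
\newblock Sur un probl\`eme d'unicit\'e pour les syst\`emes d'\'equations aux d\'eriv\'ees partielles \`a deux variables ind\'ependantes.
\newblock {\em Ark. Mat. Astr. Fys.}, 26B(17):1--9, 1939.

\bibitem[CGT06]{CGT}
F.~Colombini, C.~Grammatico, and D.~Tataru.
\newblock Strong uniqueness for second order elliptic operators with Gevrey coefficients.
\newblock {\em Math. Res. Lett.}, 13:15--27, 2006.

\bibitem[DS98]{DS}
P.~D'Ancona and S.~Spagnolo.
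\newblock Quasi-symmetrization of hyperbolic systems and propagation of the analytic regularity.
\newblock {\em Boll. Unione Mat. Ital. Sez. B (8)}, 1(1):169--185, 1998.

\bibitem[GR17]{GR}
C.~Garetto and M.~Ruzhansky.
\newblock On hyperbolic systems with time dependent H\"older characteristics.
\newblock {\em Ann. Mat. Pura Appl.}, 196:155--164, 2017. arXiv:1509.01603.

\bibitem[Goo69]{Goo}
P.~M. Goorjian.
\newblock The uniqueness of the Cauchy problem for partial differential equations which may have multiple characteristics.
\newblock {\em Trans. Amer. Math. Soc.}, 146:493--509, 1969.

\bibitem[H\"or75]{Ho75}
L.~H\"ormander.
\newblock Non-uniqueness for the Cauchy problem.
\newblock In {\em Fourier Integral Operators and Partial Differential Equations}, Lecture Notes in Math. 459, pages 36--72. Springer, 1975.

\bibitem[H\"or83]{Ho83}
L.~H\"ormander.
\newblock {\em The Analysis of Linear Partial Differential Operators I}.
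\newblock Springer, 1983.

\bibitem[Ler81]{Ler}
N.~Lerner.
\newblock R\'esultats d'unicit\'e forte pour des op\'erateurs elliptiques \`a coefficients Gevrey.
\newblock {\em Comm. Partial Differential Equations}, 6:1163--1177, 1981.

\bibitem[MRV11]{MRV}
A.~Morassi, E.~Rosset, and S.~Vessella.
\newblock Sharp three sphere inequality for perturbations of a product of two second order elliptic operators and stability for the Cauchy problem for the anisotropic plate equation.
\newblock {\em J. Funct. Anal.}, 261:1494--1541, 2011.

\bibitem[Nak85]{Nak}
S.~Nakane.
\newblock Non-uniqueness in the Cauchy problem for partial differential operators with multiple characteristics, II.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 21:699--717, 1985.

\bibitem[Pli61]{Pl}
A.~Pli\'s.
\newblock A smooth linear elliptic differential equation without any solution in a sphere.
\newblock {\em Comm. Pure Appl. Math.}, 14:599--617, 1961.

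\bibitem[PR18]{PR}
A.~Parusi\'nski and A.~Rainer.
\newblock Optimal Sobolev regularity of roots of polynomials.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 51:1343--1387, 2018.

\bibitem[vdD98]{vdD}
L.~van~den Dries.
\newblock {\em Tame Topology and O-minimal Structures}.
\newblock Cambridge University Press, 1998.

\bibitem[Wat71]{Wat71}
K.~Watanabe.
\newblock On the uniqueness of the Cauchy problem for certain elliptic equations with triple characteristics.
\newblock {\em T\^ohoku Math. J.}, 23:473--490, 1971.

\bibitem[Wat73]{Wat73}
K.~Watanabe.
\newblock A unique continuation theorem for an elliptic operator of two independent variables with non-smooth double characteristics.
\newblock {\em Osaka J. Math.}, 10(2):243--246, 1973.

\bibitem[YC04]{YC}
Y.~Yomdin and G.~Comte.
\newblock {\em Tame Geometry with Application in Smooth Analysis}.
\newblock Lecture Notes in Math. 1834. Springer, 2004.

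\bibitem[Zui83]{Zui}
C.~Zuily.
\newblock {\em Uniqueness and Non-Uniqueness in the Cauchy Problem}.
\newblock Progress in Mathematics 33. Birkh\"auser, 1983.

\end{thebibliography}

\end{document}
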